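# Beyond Four Users: Degrees of Freedom of the $K$-User Relay MIMO Y Channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the $K$-user relay MIMO Y channel, $K$ users with $M$ antennas each exchange private messages through a relay with $N$ antennas. For $K\ge5$ the degrees of freedom (DoF) have been known only when $N/M\le 2+\frac{4}{K(K-1)}$ or $N/M\ge K-2$. We determine the spatially normalized DoF for all $N/M\le 2+\frac1{K-2}$ when $K\ge6$. For $K=5$ we cover the same range except for an interval shorter than $0.002$. For $K\ge9$ we cover a further interval, which ends at $2+\frac2{K+1}$. The answer consists of infinitely many linear pieces and two rational curves, and it shows that the best known upper bound fails to be tight for every $K\ge5$. We also prove, without spatial extensions, that for all fixed $M$ and $N$ the total DoF tend to $2N$ as $K\to\infty$.

## 1 Introduction

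A relay that serves two users can forward the sum of their messages, since each user can remove its own part. With many users, the relay must separate one such sum for every pair. The DoF measure how many relay dimensions are lost in doing so.

### 1.1 The Problem

Let $E=\binom K2$, and let $d$ be the DoF per message. The pairwise sums occupy $Ed$ dimensions at the relay. When $N>2M$, the signal spaces of two users do not intersect, so the differences between paired signals occupy further dimensions. We ask how tightly these differences can be aligned.

### 1.2 Prior Work

Lee, Lim and Chun [1] introduced the three-user channel. Wang [2] found the spatially normalized DoF for four users. That paper asks what happens for $K>4$, and whether multi-way networks have a decomposition bound like that of MIMO interference channels [6, 7].

The closest work for general $K$ is by Liu and Tao [4, 5], following Wang and Yuan [3]. Liu and Tao proved an upper bound and achieved it for $N/M\le2+2/E$ and for $N/M\ge K-2$. Just above $2+2/E$, their results give $2M/E\le d\le N/(E+1)$. For fixed $N>2M$ and $K\to\infty$, the total DoF achieved in [4] tend to $\max(4M,N)$, and those in [3] are at most $N^2/(N-M)$. Both limits are below $2N$.

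We borrow several tools.

- Our converse starts from the genie argument of [2, 4]. It adds an entropic form of the regularized Brascamp–Lieb inequality [13], which we prove by the induction of Bennett, Carbery, Christ and Tao [12].
- Our estimates for generic maps use the reflections of Bernstein, Gelfand and Ponomarev [14] and a dimension count as in Schofield [15]. Sun [16] draws on quiver and Brascamp–Lieb theory for a different problem, distributed linear computation.
- Our schemes combine ideas from asymptotic, real and ergodic interference alignment [8, 9, 10]. Niesen and Whiting [11] used real alignment for computation at relays.

### 1.3 Contribution

Theorem 1 gives matching bounds on a range of ratios that extends about $2/K$ beyond $N/M=2$, apart from a short gap. The range previously solved extends about $4/K^2$ beyond it. Theorem 2 gives the exact limit for many users, for every $M$ and $N$. We do not determine the DoF for all triples $(K,M,N)$, and Section 6 lists what remains.

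### 1.4 Significance

First, the bound of [4, 5] is not the general answer. Second, the question in [2] about decomposition bounds has a positive answer: the DoF follow two such curves. Third, with enough users, the relay loses almost no dimensions even if every user has a single antenna.

## 2 System Model

User $i$ sends an independent uniform message $W_{ij}$ to each user $j\ne i$. The relay and user $i$ receive
$$Y=\sum_i H_iX_i+Z,\qquad Y_i=\bar H_iX_R+Z_i .$$
All nodes are full duplex and have average power $P$, and the noises are independent standard complex Gaussians. The matrices $H_i\in\mathbb C^{N\times M}$ and $\bar H_i\in\mathbb C^{M\times N}$ are constant and known everywhere. The uplink and the downlink are each drawn from a density, and all results hold almost surely. As in the converse of [2], each user's codeword is a function of its own messages. Apart from this, encoding and relaying are arbitrary.

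We write $d$ for the symmetric DoF per message. A value $d^*$ is achievable *in the spatially normalized sense* [6] if $qd^*$ is achievable with $(qM,qN)$ antennas for some positive integer $q$.

*Notations:* Put $\nu=N-2M$. Let $A_i$ be the column space of $H_i$. For a pair $e=\{i,j\}$, let $C_e=C_{ij}:\mathbb C^N\to\mathbb C^\nu$ have kernel $A_i+A_j$. We write $\mathcal W_S$ for all messages sent by the users in $S$, and $\mathcal W$ for all messages. A property is *generic* if it holds on a nonempty Zariski open subset of an irreducible family.

## 3 Main Results

### 3.1 Exact DoF

**Definition 1.** Let $K\ge5$, $\nu>0$ and $x=N/\nu$. Put $x_0=\infty$ and $x_{k+1}=E-E/x_k$. This sequence decreases to $x_\infty=\frac12(E+\sqrt{E^2-4E})>E-2$. Define $d^*$ in three regimes.

**(a)** If $x_{k+1}\le x\le x_k$, then
$$d^*=\min\left(\frac{(x_k-1)N}{(E+1)x_k-E},\ \frac{2x_{k+1}M}{(E+1)x_{k+1}-E}\right),$$
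where the first term is $N/(E+1)$ for $k=0$.

**(b)** If $2K-3\le x\le x_\infty$, then
$$d^*=\min\left(\frac{2MN}{2EM+N},\ \frac{(2K-3)M}{(K-2)(E+1)+1}\right).$$

**(c)** If $K\ge9$ and $\frac{K+1}2\le \frac M\nu\le\frac12\big(K-2+\sqrt{(K-2)(K-6)}\big)$, then
$$d^*=\frac{MN}{(E-1)M+N}.$$

Regimes (a) and (b) together are $2<N/M\le2+\frac1{K-2}$. Regime (c) contains $2+\frac1{K-4}\le N/M\le2+\frac2{K+1}$. We call the case $K=5$, $\frac{178}{79}<\frac NM<3-\frac{\sqrt5}3$ the *exceptional interval*.

**Lemma 1 (DoF Converse).** In regimes (a)–(c), outside the exceptional interval, $d\le d^*$.

*Proof:* See Section 4. ∎

**Lemma 2 (DoF Achievability).** In regimes (a)–(c), $d^*$ is achievable in the spatially normalized sense.

*Proof:* See Section 5. ∎

**Theorem 1.** In regimes (a)–(c), outside the exceptional interval, each message has exactly $d^*$ spatially normalized DoF.

*Proof:* Combine Lemmas 1 and 2. ∎

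For $K=5$ the theorem gives the following values. Only the first row was known to be optimal.

| $N/M$ | DoF per message |
|---|---|
| $(2,\ 11/5]$ | $N/11$ |
| $[11/5,\ 20/9]$ | $M/5$ |
| $[20/9,\ 200/89]$ | $9N/100$ |
| $[200/89,\ 9/4]$ | $18M/89$ |
| $[9/4,\ 178/79]$ | $8N/89$ |
| $[3-\sqrt5/3,\ 140/61]$ | $2MN/(20M+N)$ |
| $[140/61,\ 7/3]$ | $7M/34$ |

In the exceptional interval, our proofs give $\frac{2MN}{20M+N}\le d\le\frac{8N}{89}$ in the normalized sense, a gap below $0.03\%$. For every $K\ge5$, our upper bounds are strictly below the bound $N/(E+1)$ of [4, 5] throughout $2+2/E<N/M\le2+\frac1{K-2}$.

### 3.2 Many Users

**Theorem 2.** Let $K'=2\lfloor K/2\rfloor$ and $2M\le N\le K'M$. Without spatial extensions,
$$\frac{2K'MN}{K'M+N}\le K(K-1)\,d\le 2N .$$
Moreover, for all fixed $M,N\ge1$, the total DoF $K(K-1)d$ tend to $2N$ as $K\to\infty$.

*Proof:* See Sections 4.1 and 5.2. ∎

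### 3.3 The Counting Bound

For $K$ users, the count of variables and equations in [2] gives $d\le\frac{2M+N}{2E+1}$ for linear schemes without extensions. The corner points of regime (a) lie on this line. The curve in regime (b) lies strictly above it when $x<x_\infty$. The same pattern occurs for the decomposition bound of MIMO interference channels [7].

## 4 DoF Converse: Proof of Lemma 1

We begin with a linear dimension count, for intuition only. Besides the $Ed$ dimensions of the sums, the relay has an interference space $I$ of dimension $d+s$, where $s=N-(E+1)d$. This space meets each $A_i+A_j$ in $d$ dimensions, so $\dim C_eI\le s$ for every $e$. But generic maps cannot all compress the same subspace by much.

The next two lemmas make the last statement precise. Both are proved in Appendix A.

**Lemma 3.** Let $T$ be a sequence of $n$ random vectors in a complex inner product space $\mathcal V$, with average power $O(P)$. Let $\tilde T$ be $T$ plus standard Gaussian noise on $\mathcal V$ that is independent of $(T,U)$. For linear maps $C_1,\dots,C_q$ on $\mathcal V$ and weights $c_f\ge0$,
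$$h(\tilde T|U)\le\sum_fc_f\,h(C_f\tilde T|U)+\phi(c)\,n\log P+O(n),$$
where $\phi(c)=\max_{V\subseteq\mathcal V}\big(\dim V-\sum_fc_f\dim C_fV\big)$. Each entropy is taken on the range of its map.

**Lemma 4.** Let $C_1,\dots,C_q:\mathbb C^p\to\mathbb C^\nu$ be generic. Suppose one of the following holds:

1. $\kappa=q$;
2. $q\ge5$ and $\kappa$ is a term of the sequence $\kappa_1=q$, $\kappa_{k+1}=q-q/\kappa_k$;
3. $\kappa=p/\nu$ and $\kappa^2\le q(\kappa-1)$.

Then every subspace $V$ satisfies
$$\dim V\le\frac\kappa q\sum_f\dim C_fV+(p-\kappa\nu)^+ .$$

The following lemma, proved in Appendix B, lets us apply this to the channel. We also use it in Section 5.

**Lemma 5.** Let $K\ge4$ and $z=2m-p+\mu\ge0$, with $(K-1)\mu\le p-m$ and $(K-1)z\le m$. Choose generic maps $C_e:\mathbb C^p\to\mathbb C^\mu$, and then generic $m$-dimensional subspaces $A_i\subseteq\bigcap_j\ker C_{ij}$. Then:

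- $A_i+A_j=\ker C_{ij}$, and $D_{ij}=A_i\cap A_j$ has dimension $z$.
- For each $i$, the spaces $D_{ij}$, $j\ne i$, are independent.
- Among the vectors of generic bases of all the $D_e$, any $\min(p,Ez)$ are independent.
- If $z=0$, then $(A_i)$ is a generic tuple of subspaces.

Take $(p,\mu,m)=(N,\nu,M)$. In regimes (a) and (b) we have $(K-2)\nu\le M$, so the maps $C_e$ of a generic channel form a generic tuple.

### 4.1 Entropies of the Messages

Fix a reliable code of length $n$ and rate $R$, and put $d=R/\log P$. All signals below are length-$n$ sequences. We divide entropies by $n\log P$ and drop terms that vanish as $n\to\infty$ and then $P\to\infty$. We also average every entropy over the $K!$ relabelings of the users.

We use two facts.

**(F1)** $H(W_{ji}|Y,\mathcal W_i)=0$. This is Fano's inequality, since $Y_i$ is generated from $Y$ and independent randomness.

**(F2)** Let $T$ be a function of the messages, and let $Z'$ be fresh Gaussian noise with nonsingular covariance. If $U$ determines $T+\Lambda Z$ for a fixed matrix $\Lambda$, then $I(\mathcal W;T+Z'|U)=0$. Indeed, this quantity is at most $h(Z'-\Lambda Z)-h(Z')$, which is $O(n)$ before normalization.

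Define
$$\pi_j=\sum_{i=1}^j(K-i),\qquad \Delta_j=\pi_jd-H(\mathcal W_{\{1,\dots,j\}}|Y).$$
By (F1), revealing the messages of $j$ users leaves only $K-j-1$ unknown messages of the next user. Hence
$$0=\Delta_0\le\Delta_1\le\dots\le\Delta_K .$$
In particular $H(\mathcal W|Y)\le Ed$, so $Ed\le I(\mathcal W;Y)\le N$. This is the upper bound in Theorem 2.

Now let $\nu>0$. For a set $G$ of users put $T_G=\sum_{i\in G}H_iX_i$, regarded as a signal in $\sum_{i\in G}A_i$. Subtracting the other users' signals from $Y$ shows that
$$H(\mathcal W_G|\tilde T_G)=H(\mathcal W_G|Y,\mathcal W_{G^c}).\tag1$$
For $G=\{i\}$ this is zero by (F1).

Since $A_i\cap A_j=0$, the signal $Y$ and the messages of the other $K-2$ users determine $H_iX_i$ and $H_jX_j$ up to noise. By (F2) and (1), they determine $\mathcal W_i$ and $\mathcal W_j$. Put $s=\Delta_{K-2}$. Then $H(\mathcal W|Y)=(E-1)d-s$, and therefore
$$0\le s\le N-(E+1)d.\tag2$$
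This proves the bound $d\le N/(E+1)$ in regime (a).

### 4.2 A Substitute for the Interference Space

For $F\subseteq G$, let $\mathcal O_F$ consist of the messages sent from $F$ to users outside $G$. The signal $T_G$, conditioned on $(Y,\mathcal O_G)$, will play the role of $I$.

Let $g=|G|\ge2$. Then $H(\mathcal W_G|Y,\mathcal O_G)\ge\binom g2d-\Delta_g$. By (1),
$$H(\mathcal W_G|\tilde T_G)=\Big(\tbinom g2-1\Big)d-s+\Delta_{K-g}.$$
Since $h(\tilde T_G|Y,\mathcal O_G)=I(\mathcal W_G;\tilde T_G|Y,\mathcal O_G)$, subtraction gives
$$h(\tilde T_G|Y,\mathcal O_G)\ge d+s-\Delta_g-\Delta_{K-g}.\tag3$$

**Lemma 6.** Let $f\ne G$ be a pair and $F=G\setminus f$. Let $S_f$ be $C_fT_G=C_fT_F$ plus fresh nonsingular Gaussian noise. Then
$$h(S_f|Y,\mathcal O_G)\le h(S_f|Y,\mathcal O_F)\le s-\Delta_{K-|G\cup f|}.$$

*Proof:* The first inequality holds because $\mathcal O_F\subseteq\mathcal O_G$. For the second, put $j=|F|$ and $J=(G\cup f)^c$. We have
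$$h(S_f|Y,\mathcal O_F)=H(\mathcal W_F|Y,\mathcal O_F)-H(\mathcal W_F|Y,\mathcal O_F,S_f).$$
Revealing the users of $F$ one at a time and using (F1), we bound the first term by $\big(\binom j2+j|G\cap f|\big)d$.

The map $C_f$ removes the two users in $f$, so $(Y,\mathcal W_J)$ determines $C_fT_F+C_fZ$. By (F2), the second term is at least $H(\mathcal W_F|Y,\mathcal O_F,\mathcal W_J)$. By (F1), the only messages of $\mathcal O_F$ not determined by $(Y,\mathcal W_J)$ are those sent to $f\setminus G$. So the second term is at least
$$H(\mathcal W_F|Y,\mathcal W_J)-j|f\setminus G|\,d .$$
Finally, $|F\cup J|=K-2$, so
$$H(\mathcal W_F|Y,\mathcal W_J)=\Big(\tbinom j2+2j\Big)d-s+\Delta_{|J|}.$$
The terms in $d$ cancel because $|G\cap f|+|f\setminus G|=2$. ∎

### 4.3 The Bounds That Use All Pairs

In regimes (a) and (b) we prove, for suitable $\xi$, that
$$d\le(\xi-1)s+(N-\xi\nu)^+ .\tag4$$
Together with (2), this gives
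$$d\le\frac{\max\big((\xi-1)N,\ 2\xi M\big)}{(E+1)\xi-E}.\tag5$$
The choices $\xi=x_k$ and $\xi=x_{k+1}$ give the two terms in regime (a). The choice $\xi=x$ gives $d\le\frac{2MN}{2EM+N}$.

*Three users.* Let $K\ge6$ and $G=\{1,2,3\}$. Apply Lemmas 3 and 4 to $T_G$ and all $E$ maps, with $\kappa=\xi$. By Lemma 6, the three pairs inside $G$ contribute at most $s-\Delta_{K-3}$ each, and the other pairs at most $s$ each. With (3),
$$d+s-\Delta_3-\Delta_{K-3}\le\xi\Big(s-\frac3E\Delta_{K-3}\Big)+(N-\xi\nu)^+ .$$
Since $\Delta_3\le\Delta_{K-3}$, this implies (4) when $\xi\ge2E/3$. As $E-2\ge2E/3$, it covers $\xi=x_k$ for all $k\ge1$, and $\xi=x\in[E-2,x_\infty]$.

*Two users.* Let $K\ge5$ and $G=\{1,2\}$. Apply Lemmas 3 and 4 in the $2M$-dimensional space $A_1+A_2$, with the $q=E-1$ maps $C_f$, $f\ne G$, and with $\kappa=\xi-1$. These restrictions are generic.

Lemma 6 gives the bound $s-\Delta_2$ for every $f$ if $K\ge6$, and for six of the nine pairs if $K=5$. With (3),
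$$d-\Delta_2\le\kappa\big(s-\tfrac23\Delta_2\big)+(2M-\kappa\nu)^+ .$$
This implies (4) when $\kappa\ge3/2$. It covers $\xi=x\in[2K-3,E-2]$, since then $2\le\kappa\le q-2$.

For $K=5$ we have $q=9$. The two-user argument then covers $\xi=x_1=10$, $\xi=x_2=9$, and $\xi=x\le(11+3\sqrt5)/2$. In regime (a), the values $\xi=10$ and $\xi=9$ suffice whenever $x\ge89/10$. The remaining values of $x$ form the exceptional interval.

### 4.4 The Bounds That Use One User

Take $G=\{1,2\}$, $T=H_2X_2$ and $U=(Y,\mathcal O_{\{2\}})$. By (1),
$$h(\tilde T|U)=H(\mathcal W_2|U)\ge d-\Delta_1 .$$
The $K-2$ maps $C_{1k}$, $k\ge3$, are generic on $\mathbb C^N/A_1$ and do not depend on $A_2$. Their restrictions to $A_2$ are therefore generic. Lemma 6 gives $h(C_{1k}\tilde T|U)\le s-\Delta_1$. Lemmas 3 and 4, with $q=K-2$ and $\kappa\ge1$, now yield
$$d\le\kappa s+(M-\kappa\nu)^+ .$$
In regime (b), take $\kappa=K-2$ and use (2). This gives $d\le\frac{(2K-3)M}{(K-2)(E+1)+1}$.

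In regime (c), $\kappa=M/\nu$ satisfies condition 3 of Lemma 4, and (2) gives $d\le\frac{MN}{(E-1)M+N}$. This proves Lemma 1.

## 5 DoF Achievability: Proof of Lemma 2

### Principle of the design

Let $\Gamma$ be a set of active pairs. Consider $t$ parallel uplinks $H^{(1)},\dots,H^{(t)}$, and put $\mathbf H_i=\operatorname{diag}(H_i^{(1)},\dots,H_i^{(t)})$. A *$(t,\delta)$ scheme* consists of precoders $V_{ij}$ with $\delta$ columns and relay filters $U_e$ such that, for all $e,\{i,j\}\in\Gamma$,
$$U_e\mathbf H_iV_{ij}=\begin{cases}\mathrm{Id}_\delta,&e=\{i,j\},\\0,&\text{otherwise.}\end{cases}$$
Such filters exist if there is a subspace $I$ with two properties:

- The columns of each $\mathbf H_iV_{ij}-\mathbf H_jV_{ji}$ lie in $I$.
- The columns of all the $\mathbf H_iV_{ij}$ with $i<j$ are jointly independent modulo $I$.

The next lemma, proved in Appendix C, allows the parallel channels to be correlated in any way.

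**Lemma 7.** Suppose a $(t,\delta)$ scheme exists in which each $H^{(l)}$, taken separately, has algebraically independent entries over $\mathbb Q$. Then on almost every constant channel, all messages along $\Gamma$ simultaneously achieve $\delta/t$ DoF.

It suffices to find an irreducible family of schemes in which each $H^{(l)}$ is generic. Indeed, countably many proper subvarieties cannot cover such a family.

### 5.1 Regime (a)

Choose integers $r,u$ with $r/u=x_k$, taking $u=0$ if $k=0$. Put
$$\delta=r-u,\qquad N=E\delta+r,\qquad \nu=r+u,\qquad M=(E\delta-u)/2,$$
scaling so that $M$ is an integer. Then $E\delta/r=x_{k+1}$, and both terms of $d^*$ equal $\delta$. We construct a $(1,\delta)$ scheme at this corner point. The rest of regime (a) follows by scaling and switching off antennas.

*Finding the interference space.* We claim that a generic tuple $(C_e)$ can be written, after changes of basis, as
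$$C_e=\begin{pmatrix}C_e'&*\\0&C_e''\end{pmatrix},\qquad C'_e:\mathbb C^r\to\mathbb C^u,\quad C''_e:\mathbb C^{E\delta}\to\mathbb C^r,$$
with generic blocks. Differentiate the change of bases at a generic block diagonal tuple. It suffices to show that the linear map
$$\big(\varphi,(\varphi_e)_e\big)\mapsto\big(C_e''\varphi-\varphi_eC_e'\big)_e,\qquad\varphi:\mathbb C^r\to\mathbb C^{E\delta},\quad\varphi_e:\mathbb C^u\to\mathbb C^r,$$
is onto. Its domain and target both have dimension $Er^2$, so we check injectivity.

For an element of the kernel, put $V=\ker\varphi$ and $V'=\operatorname{im}\varphi$. Then $\dim C_e''V'\le u-\dim C_e'V$. Lemma 4, applied to the first block, shows that the average of $\dim C_e''V'$ is at most $\dim V'/x_k$. This is immediate if $u=0$. Lemma 4, applied to the second block, then gives $\dim V'\le(x_{k+1}/x_k)\dim V'$. So $\varphi=0$, and each $\varphi_e=0$ because $C_e'$ is onto. This proves the claim.

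*Aligning modulo that space.* Let $I$ be the first block $\mathbb C^r$. By Lemma 5, we obtain a generic channel by choosing generic subspaces $A_i\subseteq\bigcap_j\ker C_{ij}$.

Since $(K-1)u\le r$, the maps $C'_{ij}$, $j\ne i$, are jointly onto. Hence $\bigcap_j\ker C_{ij}$ projects onto $\bigcap_j\ker C''_{ij}$ modulo $I$.

Apply Lemma 5 in the quotient, with $(p,\mu,m)=(E\delta,r,M)$ and $z=\delta$. Its two hypotheses follow from
$$(2K-3)u\le(E-2K+2)\delta .$$
This holds because $\delta\ge(E-3)u\ge(2K-3)u$ and $E-2K+2\ge2$.

Thus each $A_i$ embeds in $\mathbb C^N/I$. The pairwise intersections of the images have dimension $\delta$, and they form a direct sum. Lift a basis of each intersection to $A_i$ and to $A_j$. These lifts give the required precoders.

### 5.2 Regime (b) and Theorem 2

We first give a general construction. Suppose we have an irreducible family of subspaces $A_i^+\subseteq\mathbb C^N$ of dimension $M+a$, whose generic member has these properties:

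1. For $e=\{i,j\}\in\Gamma$, the space $D_e=A_i^+\cap A_j^+$ has dimension $2a$. For each $i$, the spaces $D_e$ with $e\ni i$ are independent.
2. We have $2a|\Gamma|\ge N$, and the $D_e$ have bases among whose vectors any $N$ are independent.
3. Generic $M$-dimensional subspaces $A_i\subseteq A_i^+$ give a generic channel.

We show that every active message achieves
$$\frac{2MN}{2|\Gamma|M+N}\ \text{ DoF}.\tag6$$

Put $\lambda=aN$, $m=MN$ and $t=\lambda+2a|\Gamma|M$. Note that $M\lambda=am$. Let $\mathcal P_k$ denote the polynomials in $\tau$ of degree less than $k$, and fix distinct points $\tau_1,\dots,\tau_t$.

Choose generic maps $Q_i(\tau):A_i^+\to\mathbb C^a$ that are polynomial in $\tau$ of degree at most $m$. In slot $l$, give user $i$ the signal space $\ker Q_i(\tau_l)$. By property 3, each slot is a generic channel.

For $e=\{i,j\}$, let $\Theta_e(\tau):D_e\to\mathbb C^{2a}$ be the restriction of $(Q_i,Q_j)$, and put
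$$\mathcal X_e=\{\Theta_e^{-1}g:\ g\in\mathbb C^{2a}\otimes\mathcal P_m\}.$$
We need three conditions.

- **(C1)** The coefficient of $\tau^m$ in $\Theta_e$ is invertible, and so is every $\Theta_e(\tau_l)$.
- **(C2)** No nonzero $p\in A_i^+\otimes\mathcal P_\lambda$ satisfies $Q_ip=0$.
- **(C3)** Evaluation at $\tau_1,\dots,\tau_t$ is injective on the external direct sum $(\mathbb C^N\otimes\mathcal P_\lambda)\oplus\bigoplus_e\mathcal X_e$.

These conditions are open. It suffices to give one example for (C2), and one for (C1) and (C3) together.

*Example for (C2).* List the $M+a$ coordinates cyclically $\lambda$ times, and cut the list into $\lambda+m$ blocks of length $a$. Assign distinct numbers $\zeta_b$ to the blocks. Let $f_k$ be the product of $\tau-\zeta_b$ over the $m$ blocks that omit coordinate $k$.

Take $Q_i=Q^0\operatorname{diag}(f_k)$, where any $a$ columns of $Q^0$ are independent. If $Q_ip=0$, then $p_k(\zeta_b)=0$ for each of the $\lambda$ blocks that contain $k$. Hence $p=0$.

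*Example for (C1) and (C3).* By property 1, the matrices $\Theta_e$ can be prescribed arbitrarily. List the basis vectors from property 2 cyclically $m$ times, and cut the list into $t-\lambda$ blocks of length $N$. Each block is a basis of $\mathbb C^N$. Assign to the blocks distinct numbers $\zeta_b$, different from all the $\tau_l$.

Take $\Theta_e$ diagonal. Its entry for a basis vector is the product of $\tau-\zeta_b$ over the $m$ blocks containing that vector. By partial fractions, the sum in (C3) is direct and equals
$$(\mathbb C^N\otimes\mathcal P_t)\Big/\prod_b(\tau-\zeta_b).$$
Evaluation at the $t$ points is injective on this space.

*The precoders.* Write each $p\in(A_i^++A_j^+)\otimes\mathcal P_\lambda$, linearly in $p$, as $p_i-p_j$ with $p_i\in A_i^+\otimes\mathcal P_\lambda$ and $p_j\in A_j^+\otimes\mathcal P_\lambda$. Put
$$w=\Theta_e^{-1}(Q_ip_i,\,Q_jp_j),\qquad v_i=p_i-w,\qquad v_j=p_j-w.\tag7$$
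Then $Q_iv_i=0$ and $Q_jv_j=0$. So the values of $v_i$ and $v_j$ at $\tau_l$ are signals that users $i$ and $j$ can send in slot $l$. Their difference $p$ lies in the common space $I=\mathbb C^N\otimes\mathcal P_\lambda$.

By (C1), polynomial division gives $w=w_0+w_1$ with $w_0\in D_e\otimes\mathcal P_\lambda$ and $w_1\in\mathcal X_e$. Thus $v_i\equiv-w_1$ modulo $I$. If $w_1=0$, then (C2) forces $v_i=v_j=0$, so $p=0$. The map $p\mapsto w_1$ is therefore injective.

By (C3), the signals of all pairs are independent modulo $I$ after evaluation. This is a $(t,2M\lambda)$ scheme, and Lemma 7 gives (6).

*Regime (b).* Let $\Gamma$ contain all pairs, and scale so that $a=N/(2E)$ is an integer. Obtain the $A_i^+$ from Lemma 5 with $(p,\mu,m)=(N,\nu,M+a)$. The hypotheses of that lemma are
$$a\le M-(K-2)\nu,\qquad (2K-3)a\le M .$$
The second holds because $N/M\le7/3$ and $K\ge5$. The first says that
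$$\frac NM\le\beta_1:=\frac{2E(2K-3)}{2E(K-2)+1}.$$
Under this condition Lemma 5 gives properties 1 and 2, and its case $z=0$ gives property 3. So (6) achieves $\frac{2MN}{2EM+N}$.

At $N/M=\beta_1$, the two terms in regime (b) agree. For larger ratios, switch off relay antennas.

*Theorem 2.* Let $\Gamma$ be a matching of $K'/2$ pairs, and let $a=M$. For each matched pair, take $A_i^+=A_j^+$ to be a generic $2M$-dimensional subspace. Properties 1–3 hold whenever $2M\le N\le K'M$, with no scaling. By (6), each of the $K'$ active messages achieves $\frac{2MN}{K'M+N}$. Time sharing over all such matchings equalizes the rates.

For the limit with $N\ge2$, use one antenna per user. For $K'\ge N$ this gives total DoF at least $2NK'/(K'+N)$. For $N=1$, a single active pair has a $(1,1)$ scheme, which gives total DoF $2$. This proves Theorem 2.

### 5.3 Regime (c)

Here we enlarge the relay space as well. Scale so that $\nu$ is even and $a=N/(E-1)$ is an integer. The following lemma is proved in Appendix B.

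**Lemma 8.** Let $K\ge9$ and $M\ge(K+1)\nu/2$. There is an irreducible family of spaces $R^+$ of dimension $N+a$, with subspaces $A_i^+$ of dimension $M+a$, whose generic member has these properties:

- The spaces $D_{ij}=A_i^+\cap A_j^+$ have dimension $a$, and $R^+=\bigoplus_eD_e$.
- A generic $N$-dimensional subspace $R\subset R^+$, with $A_i=R\cap A_i^+$, gives a generic channel.

Put $\lambda=a$, $m=M$ and $t=\lambda+m$. Use one generic map $Q(\tau):R^+\to\mathbb C^a$ of degree $m$ for all users. In slot $l$, the relay space is $\ker Q(\tau_l)$. Put
$$\Theta_e=Q|_{D_e},\qquad \mathcal X_e=\Theta_e^{-1}(\mathbb C^a\otimes\mathcal P_m).$$

Conditions (C1)–(C3) hold with $R^+$ in place of $\mathbb C^N$. The example for (C2) is unchanged, since $M\lambda=am$. For (C1) and (C3), take every $\Theta_e=f(\tau)\,\mathrm{Id}$, where $f$ has degree $m$ and no $\tau_l$ is a root.

Let $I$ be the kernel of $Q$ on $R^+\otimes\mathcal P_\lambda$. Its intersection with $(A_i^++A_j^+)\otimes\mathcal P_\lambda$ has dimension at least
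$$(2M+a)\lambda-a(\lambda+m)=M\lambda .$$
For $p=p_i-p_j$ in this intersection, put $w=\Theta_e^{-1}Qp_i=\Theta_e^{-1}Qp_j$, and define $v_i,v_j$ as in (7). Both are killed by $Q$, and $v_i-v_j\in I$.

The division argument of Section 5.2 shows that the signals are independent modulo $R^+\otimes\mathcal P_\lambda$, and hence modulo $I$. Lemma 7 gives
$$\frac{M\lambda}t=\frac{MN}{(E-1)M+N}$$
DoF per message. This proves Lemma 2.

## 6 Conclusion

We have determined the DoF of the $K$-user Y channel on new ranges of antenna ratios for every $K\ge5$, and in the limit of many users for all $M$ and $N$. The piecewise linear behavior found for four users continues through infinitely many pieces when $K\ge6$, and then gives way to decomposition curves.

The full characterization remains open. Still unresolved are the exceptional interval for $K=5$, and the ratios in $(2+\frac1{K-2},\,K-2)$ outside regime (c). Our converse also does not cover users who adapt their inputs to past received signals.

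## Appendix

### A Proofs of Lemmas 3 and 4

**Lemma 3.** We use induction on $\dim\mathcal V$. Every entropy below is at least $-O(n)$, and at most its dimension times $n\log P$ plus $O(n)$.

The desired inequality is affine in the pair $(c,\phi)$. The region $\{(c,w):c\ge0,\ w\ge\phi(c)\}$ is a polyhedron whose recession directions are nonnegative. It therefore suffices to treat its finitely many vertices.

Suppose that at a vertex the maximum defining $\phi$ is attained by some $V\ne0,\mathcal V$. Split $\tilde T$ orthogonally as $(\tilde T_V,\tilde T_\perp)$, and let $\bar C_f:\mathcal V/V\to C_f\mathcal V/C_fV$ be the induced map. The chain rule gives
$$h(\tilde T|U)=h(\tilde T_\perp|U)+h(\tilde T_V|\tilde T_\perp,U),$$
$$h(C_f\tilde T|U)\ge h(\bar C_f\tilde T_\perp|U)+h(C_f\tilde T_V|\tilde T_\perp,U)-O(n).$$
Because $V$ attains the maximum, the corresponding maxima for $V$ and $\mathcal V/V$ are $\phi(c)$ and $0$. Apply the induction hypothesis to both parts and add.

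Otherwise, the tight constraints come only from $V=0$, $V=\mathcal V$ and the equations $c_f=0$. At most one weight, say $c_1$, is then nonzero. Up to $O(n)$,
$$\begin{aligned}h(\tilde T|U)-c_1h(C_1\tilde T|U)&=h(\tilde T|C_1\tilde T,U)+(1-c_1)h(C_1\tilde T|U)\\&\le\big(\dim\ker C_1+(1-c_1)^+\operatorname{rank}C_1\big)n\log P .\end{aligned}$$
The coefficient is at most $\phi(c)$, as the choices $V=\ker C_1$ and $V=\mathcal V$ show. This case also starts the induction. ∎

**Lemma 4.** Let $\omega_\kappa(p,\nu)$ be the generic value of $\max_V\big(\dim V-\frac\kappa q\sum_f\dim C_fV\big)$. Call $\kappa$ *good* if $\omega_\kappa(p,\nu)\le(p-\kappa\nu)^+$ for all $p$ and $\nu$. The values $0$ and $1$ are good.

*First reflection.* Let $\kappa>1$ and $\kappa'=\kappa/(\kappa-1)$. If $p<\nu$, the maps are injective and $\omega_\kappa=0$. Otherwise, the restriction maps $C_f^\vee:(\mathbb C^p)^*\to(\ker C_f)^*$ are generic, and
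$$\dim C_fV=\dim V-(p-\nu)+\dim C_f^\vee V^\perp .$$
Substitution gives
$$\omega_\kappa(p,\nu)=p-\kappa\nu+(\kappa-1)\,\omega_{\kappa'}(p,p-\nu).$$
So $\kappa$ is good whenever $\kappa'$ is.

*Second reflection.* Let $0\le\kappa\le q$. If $p>q\nu$, the joint map $(C_f)_f$ is onto, and $\omega_\kappa\le p-\kappa\nu$. Otherwise its image is a generic $p$-dimensional subspace $L\subseteq\mathbb C^{q\nu}$. Then
$$\omega_\kappa=\max_J\Big(\dim(L\cap J)-\frac\kappa q\dim J\Big),$$
where $J=\bigoplus_fJ_f$ with $J_f\subseteq\mathbb C^\nu$. Using $\dim(L\cap J)=p+\dim J-q\nu+\dim(L^\perp\cap J^\perp)$, we obtain
$$\omega_\kappa(p,\nu)=p-\kappa\nu+\omega_{q-\kappa}(q\nu-p,\nu).$$
So $\kappa$ is good whenever $q-\kappa$ is.

We have $\kappa_1=q$, $\kappa_2=q-1$ and $\kappa_{k+2}=q-\kappa_k/(\kappa_k-1)$. Conditions 1 and 2 follow.

*Condition 3.* Suppose that generic maps admit a subspace of dimension $v$ whose images have dimensions $j_f$. The variety of such subspaces, images and maps must have at least the dimension of the space of all maps. This says
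$$v(p-v)\ge\sum_f(v-j_f)(\nu-j_f)\ge q(v-\bar j)(\nu-\bar j),$$
where $\bar j$ is the average of the $j_f$ and the last step is convexity. If $\bar j<v/\kappa$, the right side is strictly greater than
$$v(p-v)\,\frac{q(\kappa-1)}{\kappa^2}\ge v(p-v).$$
This is a contradiction, so $v\le\kappa\bar j$. ∎

### B Proofs of Lemmas 5 and 8

We use Rado's theorem [18] in the following form. Generic $z$-dimensional subspaces of given spaces $U_j$ are independent if $\dim\sum_{j\in S}U_j\ge z|S|$ for every set $S$ of indices.

**Lemma 5.** Consider all tuples $(C_e,A_i)$ in which $A_i\subseteq\bigcap_j\ker C_{ij}$ and, for each $i$, the maps $C_{ij}$ are jointly onto. This family is irreducible, and the first three conclusions are open conditions on it. We need one member that satisfies them.

Choose generic $z$-dimensional spaces $D_e$ first, and then generic $m$-dimensional spaces $A_i\supseteq\bigoplus_jD_{ij}$. It suffices to show, for each $i$, that the spaces $A_i+A_j$ have codimension $\mu$ and independent annihilators. This condition is open in the second irreducible family just described, so one example for each $i$ suffices.

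Write $\mathbb C^p=A_i\oplus L$, and choose independent spaces $D_{ij}\subseteq A_i$. Since $(K-1)\mu\le p-m$, there are subspaces $L_j\subseteq L$ of codimension $\mu$ with independent annihilators. They have dimension $m-z$. Put $A_j=D_{ij}\oplus L_j$, and choose $D_{jk}$ generically in $L_j\cap L_k$.

It remains to check that, for fixed $j$, the $K-2$ spaces $D_{jk}$ are independent. The hypotheses give $(K-2)\mu\le m-z$ and $(K-2)z\le m-z$. So each $L_j\cap L_k$ has dimension $m-z-\mu\ge z$. Any two of them span $L_j$, whose dimension is at least $(K-2)z$. Rado's theorem applies.

When $z=0$, the second family consists of all tuples $(A_i)$. This gives the last conclusion. ∎

**Lemma 8.** Let $F_i=\mathbb C^{M+\nu}$, and choose generic maps $\ell_{ij}:F_i\to\mathbb C^\nu$. Put
$$\Omega=\Big\{(v_i)\in\bigoplus_iF_i:\ \ell_{ij}v_i=\ell_{ji}v_j\text{ for all }i\ne j\Big\}.$$

*Extension property.* Fix a set $S$ of at most four users. The equations not contained in $S$ are independent as equations in the variables outside $S$. To see this, assign each scalar equation to one of its users outside $S$, splitting the equations equally when both users are outside. Each user receives at most $(K+3)\nu/2\le M+\nu$ equations. Specialize the maps so that these equations are distinct coordinates of that user. They are then independent, and so they are independent generically.

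Hence the equations defining $\Omega$ are independent, and every solution on $S$ extends to an element of $\Omega$.

*Choosing $R^+$.* For $e=\{i,j\}$, let $\Phi_e\subseteq F_i\oplus F_j$ be the $N$-dimensional space of solutions on $e$. Let $\Omega_e$ be the kernel of $\Omega\to\Phi_e$. By the extension property, the image of $\Omega_f$ in $\Phi_e$ is as follows.

- If $f=\{k,l\}$ is disjoint from $e$, it is the common kernel of $\ell_{ik},\ell_{il},\ell_{jk},\ell_{jl}$. This has codimension $4\nu$.
- If $f=\{i,k\}$, it is $\{(0,v_j):\ell_{ji}v_j=\ell_{jk}v_j=0\}$. This has dimension $M-\nu$.

We check that, for every set $\mathcal G$ of pairs other than $e$, these images span at least $a|\mathcal G|$ dimensions. Recall that $N\ge(K+2)\nu$ and $E-1=(K+1)(K-2)/2$.

1. Suppose $\mathcal G$ contains two pairs that are disjoint from each other and from $e$. Their images span $\Phi_e$, because $5\nu\le M+\nu$. This suffices, since $N=a(E-1)$.
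2. Otherwise, suppose $\mathcal G$ contains a pair disjoint from $e$. The pairs of that kind form a star or a triangle, so $|\mathcal G|\le(K-3)+2(K-2)=3K-7$. For $K\ge9$ we have $N-4\nu\ge N\frac{K-2}{K+2}\ge a(3K-7)$.
3. Finally, suppose every pair of $\mathcal G$ meets $e$. Each endpoint of $e$ lies in at most $K-2$ of them. Images belonging to different endpoints are independent, and $M-\nu\ge N\frac{K-1}{2(K+2)}\ge a(K-2)$.

By Rado's theorem, generic $a$-dimensional spaces $D_f\subseteq\Omega_f$ make $\bigoplus_{f\ne e}D_f\to\Phi_e$ bijective for every $e$. So $R^+=\bigoplus_fD_f$ has dimension $N+a$ and maps onto each $\Phi_e$, with independent kernels $D_e$. These properties are open, so they hold for generic $\ell$ and a generic $(N+a)$-dimensional subspace $R^+\subseteq\Omega$. Put $A_i^+=\ker(R^+\to F_i)$.

*Genericity of the channel.* A generic $N$-dimensional $R\subset R^+$ is generic in $\Omega$ and maps bijectively onto each $\Phi_e$. Conversely, any channel with all $A_i\cap A_j=0$ defines spaces $F_i=\mathbb C^N/A_i$, maps $\ell_{ij}$ induced by $C_{ij}$, and an embedding $\mathbb C^N\to\Omega$. Independence of the equations defining $\Omega$ is an open condition on the channel, and our construction shows that it can hold. The construction therefore reaches a Zariski dense set of channels. ∎

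### C Proof of Lemma 7

We use the following consequence of Kleinbock's theorem [17, Theorem 1.1]. If $b_1,\dots,b_D$ are linearly independent polynomials on $\mathbb C^k$, then at almost every point there is $c>0$ such that
$$\Big|\sum_jq_jb_j\Big|\ge c\,\|q\|^{-D/2}\qquad\text{for all nonzero }q\in\mathbb Z^D.\tag8$$
To obtain this, apply the theorem to the functions $b_j/b_1$, $j\ge2$. It gives the smaller critical exponent $(D-2)/2$.

Let $\mathcal A_m\subset\mathbb C$ be the integer span of all monomials of degree at most $m$ in the entries of the matrices $H^{(l)}$, $V_{ij}$ and $U_e$. This is a free abelian group. Its rank $D_m$ tends to infinity and is bounded by a polynomial in $m$. Hence $D_{m+2}/D_m\to1$ along a subsequence.

*Uplink.* Choose symbols $u_{ij}\in\mathcal A_m^\delta$ whose coordinates in a fixed basis lie in $\{0,\dots,L-1\}$. On the parallel channel, the inputs $\sum_jV_{ij}u_{ij}$ have entries in $\mathcal A_{m+1}$. The noiseless outputs have entries in $\mathcal A_{m+2}$, with coordinates of size $O(L)$.

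We reproduce slot $l$ on the actual channel. Let $\mathbf h$ be a tuple of indeterminates, one for each uplink coefficient, and let $\mathbb Z[\mathbf h]$ act on $\mathbb C$ through $\mathbf h\mapsto H^{(l)}$. The module generated by $\mathcal A_{m+2}$ is finitely generated. By algebraic independence it is torsion free, so it embeds in a free module of finite rank. Hence it has an injective $\mathbb Z[\mathbf h]$-linear map $\sigma_l$ into $\mathbb Z[\mathbf h,\zeta]$, where $\zeta$ is one more indeterminate.

The users apply $\sigma_l$ to their inputs, evaluate at the actual channel $H$ and a fixed number $\zeta$, and multiply by a small constant times $\sqrt P/L$. Because $\sigma_l$ is $\mathbb Z[\mathbf h]$-linear, each relay antenna receives the correspondingly transformed output of slot $l$, plus noise.

The map $\sigma_l$ sends a basis of $\mathcal A_{m+2}$ to independent polynomials. Put $D=D_{m+2}$. By (8), for almost every $(H,\zeta)$ the received points have minimum distance at least $c'\sqrt P\,L^{-1-D/2}$. With $L=\lfloor P^{1/(D+3)}\rfloor$, this distance tends to infinity. The relay therefore recovers all noiseless outputs with vanishing error probability. It then applies $U_e$ to obtain $u_{ij}+u_{ji}$ exactly.

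*Downlink.* Transposing the equations of the scheme shows that the precoders $U_e^T$ and filters $V_{ij}^T$ deliver each sum to its two users over the parallel channels $(H_i^{(l)})^T$. The same argument reproduces these channels on almost every actual downlink. Each user then subtracts its own symbol.

The symbol error probability tends to zero uniformly over the inputs. An outer code removes the remaining errors with vanishing relative loss of rate. Each message thus achieves
$$\frac{\delta D_m}{t\,(D_{m+2}+3)}$$
DoF. Letting $m\to\infty$ along the subsequence proves the lemma. ∎
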